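\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\N{{\mathbb N}}\def\Q{{\mathbb Q}}
\def\h{{\mathbb H}}\def\e{{\mathbb E}}\def\p{{\mathbb P}}
\def\cS{\mathcal S}\def\cW{\mathcal W}\def\cX{\mathcal X}\def\cD{\mathcal D}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{\Large\textbf{The Diffusive Limits of Self-interacting Random Walks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yu~\cite{Yu} proved a joint Ray--Knight theorem for the polynomially self-repelling walk, and Kosygina et al.~\cite{KMMP} deduced that the walk converges to the polynomially self-repelling motion (PSRM). Both results require a monotone weight $w$ with a second-order expansion. We prove them for every $w$ such that $1/w$ is regularly varying with index $\alpha>-1/2$ and a normalized alternating sum of $1/w$ tends to a limit $\gamma<(\alpha+1)/(2\alpha+1)$. The limits form a two-parameter family, which contains the PSRM ($\gamma=1/2$) and Brownian motion perturbed at extrema ($\alpha=0$). For monotone weights we also prove the converse: the walk has a nonzero diffusive scaling limit if and only if these conditions hold.
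\end{abstract}

{\bf Classification}. 60F17, 60H10, 60J55, 60K35.

{\bf Keywords}. Ray--Knight theorems, self-interacting random walks, domain of attraction, regular variation, generalized P\'olya urn.

\section{Introduction}

Fix a weight function $w:\N_0\to(0,\infty)$. For a nearest-neighbor path $(X_n)_{n\ge0}$ on $\Z$ with $X_0=0$, let $\ell_n(x)$ count the crossings of the undirected edge $\{x,x+1\}$ during the first $n$ steps. The self-interacting random walk with weight $w$ is the random path with
$$
\p(X_{n+1}=X_n+1\mid X_0,\dots,X_n)=\frac{w(\ell_n(X_n))}{w(\ell_n(X_n))+w(\ell_n(X_n-1))}.
$$
Its diffusive behavior has been studied mainly for the monotone weights of T\'oth~\cite{Toth96}, which satisfy
\begin{equation}\label{eq:toth}
\frac1{w(n)}=n^\alpha\Big(1+\frac{2B}{n}+O(n^{-2})\Big),\qquad \alpha\ge0,\ B\in\R.
\end{equation}
The following is known.
\begin{itemize}[itemsep=0pt]
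\item T\'oth~\cite{Toth96} proved that a single rescaled local time profile converges to a concatenation of squared Bessel (BESQ) processes.
\item For $\alpha=0$, Kosygina, Mountford and Peterson~\cite{KMP} proved that the walk converges to a Brownian motion perturbed at extrema (BMPE). Their work and that of Liu and Wang~\cite{LW} cover the monotone weights with $1/w(n)=1+Bn^{-p}+O(n^{-1-\kappa})$, where $p\in(0,1]$ and $\kappa>0$.
\item For $\alpha>0$, no multiple of a BMPE can be the limit~\cite{KMP}. Yu~\cite[Theorem~1.2]{Yu} proved the joint convergence of finitely many profiles, using the urn estimates of~\cite{KMMPurn}, and constructed the PSRM from the limiting curves. Kosygina, Mar\^ech\'e, Mountford and Peterson~\cite{KMMP} proved that the walk converges to the PSRM, jointly with its local times.
\end{itemize}
These results leave open which weights have a diffusive limit, and which limits can occur. We answer both questions for all monotone weights. The sufficiency part does not use monotonicity.

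\medskip

Put $u:=1/w$ and
$$
U_0(m):=\sum_{j=0}^{m-1}u(2j),\qquad U_1(m):=\sum_{j=0}^{m-1}u(2j+1),\qquad \Gamma(m):=U_1(m)-U_0(m).
$$

\begin{definition}
The weight $w$ satisfies $\mathrm H(\alpha,\gamma)$ if $x\mapsto u(\lfloor x\rfloor)$ is regularly varying with index $\alpha$ and $\Gamma(m)/u(2m)\to\gamma\in\R$. For $\alpha>-1/2$, set
$$
\beta:=\frac1{2\alpha+1},\qquad \delta:=2(2\alpha+1)\gamma-2\alpha .
$$
The pair $(\alpha,\gamma)$ is \emph{admissible} if $\alpha>-1/2$ and $\delta<2$. The second condition reads $\gamma<(\alpha+1)/(2\alpha+1)$.
\end{definition}

All discrete processes are interpolated linearly in each variable. Let
$$
X^N_t:=N^{-1}X_{N^2t},\qquad L^N_t(x):=N^{-1}\ell_{N^2t}(Nx),\qquad T_{k,m}:=\inf\{n:\ell_n(k)>m\}.
$$
For $(a,r)\in\h:=\R_+\times\R$, the rescaled inverse local time and profile are
$$
T^N(a,r):=N^{-2}T_{\lfloor Nr\rfloor,\lfloor Na\rfloor},\qquad S^N_{r,x}(a):=L^N_{T^N(a,r)}(x).
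$$
Note that $T^N(a,r)=\int S^N_{r,x}(a)\,\dd x$.

To describe the limits, take a space-time white noise $\cW$ on $\h$, and write $\cW^*$ for its reflection in the second coordinate. Let $\sigma(z,s):=2(s/z)^\alpha\ind_{\{0<s\le z\}}$, with $\sigma(0,\cdot):=0$.

\begin{definition}\label{def:curve}
Let $(\alpha,\gamma)$ be admissible and $(a,r)\in\h$. The forward branch $(\cS_{r,x}(a),\,x\ge r)$ is the nonnegative solution of
\begin{equation}\label{eq:SDE}
Y_x=a+\int_r^x\!\!\int_{\R_+}\sigma(Y_y,s)\,\cW(\dd s,\dd y)+\beta\int_r^x\big((2-\delta)\ind_{\{y<0\}}+\delta\ind_{\{y>0\}}\big)\,\dd y,
\end{equation}
absorbed at its first zero in $[r\vee0,\infty)$. The backward branch $(\cS_{r,-x}(a),\,x\ge-r)$ is defined in the same way, with $(r,\cW)$ replaced by $(-r,-\cW^*)$. We set $T(a,r):=\int\cS_{r,x}(a)\,\dd x$.
\end{definition}

Strong existence and uniqueness are shown in Section~\ref{sec:conv}. Read away from $r$, the curve is $\beta\,\mathrm{BESQ}^{2-\delta}$ between $r$ and $0$, and an absorbed $\beta\,\mathrm{BESQ}^{\delta}$ elsewhere. For $\alpha>0$ and $\gamma=1/2$ we have $\delta=1$, and these are the curves of~\cite[Definition~1.1]{Yu}.

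\begin{theorem}[Joint Ray--Knight]\label{thm:RK}
Let $w$ satisfy $\mathrm H(\alpha,\gamma)$ for an admissible pair. Then the walk almost surely visits every site infinitely often. For any $(a_1,r_1),\dots,(a_p,r_p)\in\h$,
$$
\big(S^N_{r_i,\cdot}(a_i),\,T^N(a_i,r_i)\big)_{i\le p}\ \Longrightarrow\ \big(\cS_{r_i,\cdot}(a_i),\,T(a_i,r_i)\big)_{i\le p},
$$
where the curves carry the topology of uniform convergence on $\R$.
\end{theorem}

The proof applies to the times $T_{k,m}$ whenever $k/N\to r$ and $m/N\to a$. Upcrossing counts differ from $\ell_n/2$ by at most one, so the theorem contains \cite[Theorem~1.2]{Yu} (see (a) below). Its case $\alpha=0$ proves the statement suggested in~\cite[Remark~2.8]{Yu}.

Our second result concerns the walk itself. Let $\cD:=\h\cap\Q^2$.

\begin{theorem}[Functional limit]\label{thm:FLT}
Let $(\alpha,\gamma)$ be admissible. Almost surely $T(\cD)$ is dense in $\R_+$, and there is a unique continuous process $\cX=\cX^{\alpha,\gamma}$ with $\cX_{T(a,r)}=r$ for all $(a,r)\in\cD$. It has jointly continuous local times $L$, and $L_{T(a,r)}=\cS_{r,\cdot}(a)$ for $(a,r)\in\cD$. If $w$ satisfies $\mathrm H(\alpha,\gamma)$, then
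$$
(X^N,L^N)\Longrightarrow(\cX,L)\qquad\text{in }C(\R_+)\times C(\R_+\times\R).
$$
Distinct admissible pairs give processes with distinct laws.
\end{theorem}

The third result shows that, for monotone weights, the hypothesis of these two theorems cannot be weakened.

\begin{theorem}[Classification]\label{thm:class}
For an arbitrary monotone weight $w$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $w$ satisfies $\mathrm H(\alpha,\gamma)$ for some admissible pair.
\item The conclusion of Theorem~\ref{thm:RK} holds for some admissible pair.
\item $X^N$ converges in law in $C(\R_+)$ to a process that is not almost surely zero.
\end{enumerate}
In this case the pairs in \textup{(i)} and \textup{(ii)} agree, and the limit in \textup{(iii)} is $\cX^{\alpha,\gamma}$. The pairs that occur are exactly those in
\begin{equation}\label{eq:pairs}
\Big\{\alpha\ge0,\ 0\le\gamma<\tfrac{\alpha+1}{2\alpha+1}\Big\}\ \cup\ \{\alpha=0,\ \gamma<0\}\ \cup\ \Big\{-\tfrac12<\alpha<0,\ \gamma=0\Big\}.
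\end{equation}
\end{theorem}

We illustrate the results with four examples.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item For $\alpha>0$, the process $\cX^{\alpha,1/2}$ is the PSRM of~\cite{Yu}, which is continuous and satisfies the same relations $\cX_{T(a,r)}=r$. Hence $\mathrm H(\alpha,1/2)$ is its exact domain of attraction among monotone weights. This condition holds whenever $n(u(n+1)/u(n)-1)\to\alpha$, for instance under~\eqref{eq:toth} or for $u(n)=n^\alpha(\log n)^\kappa$, $n\ge2$.
\item For $\gamma<1$, the weight $w(0)=1/(1-\gamma)$, $w(n)=1$ for $n\ge1$, satisfies $\mathrm H(0,\gamma)$. By \cite[Theorem~1.1]{KMP}, its walk converges to the BMPE solving $W_t=B_t+\gamma\sup_{s\le t}W_s+\gamma\inf_{s\le t}W_s$. This process is therefore $\cX^{0,\gamma}$. In particular, every monotone weight with a limit in $(0,\infty)$ leads to a BMPE, whatever its rate of convergence.
\item Consider
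\begin{equation}\label{eq:example}
u(2m)=(m+1)^\alpha,\qquad u(2m+1)=(1-\gamma)(m+1)^\alpha+\gamma(m+2)^\alpha .
\end{equation}
For $\alpha>0$ and $\gamma\in[0,1]$, this weight is monotone and satisfies $\mathrm H(\alpha,\gamma)$. Up to a constant factor, $u(n)=n^\alpha(1+O(1/n))$. Nevertheless the limit is the PSRM only when $\gamma=1/2$, and there is no nonzero diffusive limit when $\gamma\ge(\alpha+1)/(2\alpha+1)$.
\item For $\gamma=0$, the walk~\eqref{eq:example} is the one in which a \emph{directed} edge used $m$ times has weight $(m+1)^{-\alpha}$. It has a nonzero diffusive limit if and only if $\alpha>-1/2$. This includes self-attracting walks with unbounded weights.
\end{enumerate}
We do not treat other normalizations, such as those in~\cite{Toth97,KP}, and we prove no converse for non-monotone weights.

\medskip

The proofs use several earlier ideas. The urn description of the profiles and the mean identities of Lemma~\ref{lem:mean} come from~\cite{Toth96}. Rubin's construction and the martingale that we localize in Lemma~\ref{lem:tightX} are in Davis~\cite{Davis}. The Lyapunov function of Lemma~\ref{lem:rec} is Lamperti's~\cite{Lamperti}. From~\cite{Yu} we take the kernel $\sigma$ and the device of proving convergence of one curve jointly with the noise. Recovering a motion from the areas under its profiles goes back to T\'oth and Werner~\cite{TW}.

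Three further ingredients are needed. First, regular variation gives no control of the mean increment of a profile, so we pass to an asymptotically linear coordinate in which this mean converges. Second, we obtain tightness of the walk from a martingale; the convergence of merging points used in~\cite{KMMP} is not required. Third, for the converse, we use the duality between two Markov chains to get compactness without any regularity of $w$. We then read the asymptotics of $w$ off the local time of the limit.

\paragraph{Notation}
We write $\|\cdot\|_p$ for the $L^p(\p)$ norm. Constants $c,C>0$ may depend on $w$ and change from line to line. We set
$$
v(m):=u(2m),\quad \Gamma^*(m):=v(m)-\Gamma(m),\quad V(m):=\sum_{j=0}^{2m}u(j)^2,\quad \Sigma(m):=\frac{V(m)}{v(m)^2}.
$$
We use the uniform convergence theorem, Potter's bounds and Karamata's theorem from~\cite[Sections~1.5--1.6]{BGT}. The last of these says that, for $q>-1$, a positive sequence $f$ is regularly varying with index $q$ if and only if $nf(n)/\sum_{j\le n}f(j)\to q+1$.

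\paragraph{Structure of the paper}
Sections~\ref{sec:RK}, \ref{sec:FLT} and~\ref{sec:converse} prove Theorems~\ref{thm:RK}, \ref{thm:FLT} and~\ref{thm:class}, in this order. The urn estimates are proved in Appendix~\ref{app:urn}. Appendix~\ref{app:attr} contains an estimate for self-attracting weights that is needed for the converse.

\section{Joint Ray--Knight theorem}\label{sec:RK}

\subsection{Urns and the two dual chains}

We use Rubin's construction~\cite{Davis}. Let $\xi^\pm_{x,j}$, $x\in\Z$, $j\ge0$, be independent exponential variables of mean one. At site $x$, a right clock rings at the partial sums of $u(2j+\ind_{\{x<0\}})\xi^+_{x,j}$, and a left clock rings at the partial sums of $u(2j+\ind_{\{x>0\}})\xi^-_{x,j}$. The walk makes its $i$-th departure from $x$ in the direction of the $i$-th ring at $x$. In this subsection we assume $U_0(\infty)=U_1(\infty)=\infty$, so that no clock explodes.

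For $x\ne0$, let $\xi_j$ and $\xi'_j$ be the variables of the clocks pointing away from and toward the origin, respectively. Set
\begin{gather*}
\rho_k:=\sum_{j<k}u(2j)\xi_j,\qquad \rho'_k:=\sum_{j<k}u(2j+1)\xi'_j,\\
F_x(m):=\max\{k:\rho_k\le\rho'_m\},\qquad G_x(m):=\max\{k:\rho'_k<\rho_{m+1}\}.
\end{gather*}
The pairs $(F_x,G_x)$, $x\neq0$, are independent copies of a pair $(F,G)$ of non-decreasing random maps. For $x>0$ and every time $n$,
\begin{equation}\label{eq:rule}
\begin{aligned}
\ell_n(x-1)\le2m\ &\Longrightarrow\ \ell_n(x)\le2F_x(m),\\
\ell_n(x)\le2m+1\ &\Longrightarrow\ \ell_n(x-1)\le2G_x(m)+1,
\end{aligned}
\end{equation}
and equality on the left gives equality on the right. Indeed, if $\ell_n(x-1)\le2m$, the walk has entered $x$ from the left at most $m$ times, so it has used no ring at $x$ later than $\rho'_m$. If $\ell_n(x-1)=2m$, it has used exactly the rings up to $\rho'_m$ and is now to the left of $x$. The second line follows in the same way, with $\rho_{m+1}$ in place of $\rho'_m$. The mirror statements hold for $x<0$. At the origin, $\ell_n(-1)=2m+1$ implies $\ell_n(0)=2F_0(m)$, where $F_0(m)$ is the number of right rings before the $(m+1)$-st left ring.

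Let $Z$ and $Z^*$ be the Markov chains obtained by iterating independent copies of $F$ and $G$, respectively. Under $\p_m$ they start from $m$. The chain $Z$ is absorbed at $0$, at a time denoted by $\theta$. Since $F(m)\le k$ if and only if $G(k)\ge m$, we have the duality
\begin{equation}\label{eq:dual}
\p_m(Z_n\le k)=\p_k(Z^*_n\ge m),\qquad\text{and in particular}\qquad \p_m(\theta>n)=\p_0(Z^*_n<m).
\end{equation}
Thus, under $\p_0$, the variable $Z_n^*$ is stochastically increasing in $n$.

The next three lemmas are proved in Appendix~\ref{app:urn}.

\begin{lemma}\label{lem:mean}
We have $\e\,U_0(F(m))=U_0(m)+\Gamma(m)$ and $\e\,U_1(G(m))=U_1(m)+\Gamma^*(m)$.
\end{lemma}

The second lemma is stated under the condition
\begin{equation}\label{eq:A}
V(m)\le C(m+1)\big(u(2m)\wedge u(2m+1)\big)^2,\qquad|\Gamma(m)|\le Cv(m),\qquad m\ge0.
\end{equation}
It forces $u(n)\ge c(n+1)^{-1/2}$, so no clock explodes. Let
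$$
\Xi(m):=\frac1{v(m)}\sum_{j<m}\big(u(2j+1)(\xi'_j-1)-u(2j)(\xi_j-1)\big),
$$
so that $\e\,\Xi(m)^2=\Sigma(m)-1$. Call a sequence of integers $m\to\infty$ \emph{flat} if, for every $K$, $u(n)/v(m)\to1$ uniformly in $|n-2m|\le K\sqrt m$.

\begin{lemma}\label{lem:urn}
Assume~\eqref{eq:A}.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item For $\Phi\in\{F,G,F_0\}$ and $p\ge1$, we have $\|\Phi(m)-m\|_p\le C_p\sqrt{m+1}$.
\item Along a flat sequence, $\|F(m)-m-\Xi(m)\|_2+\|G(m)-m+\Xi(m)\|_2=o(\sqrt m)$.
\item Let $u$ be monotone, and let $m\to\infty$ along a sequence such that $\Sigma(i)/m\to\kappa$ uniformly in $|i-m|\le m^{2/3}$. Then $\Var F(m)/m$ and $\Var G(m)/m$ tend to $\kappa$. If $\kappa>0$, the sequence is flat.
\end{enumerate}
\end{lemma}

Under $\mathrm H(\alpha,\gamma)$ with $\alpha>-1/2$, Karamata's theorem gives
\begin{equation}\label{eq:kar}
U_0(m)\sim U_1(m)\sim\frac{m\,v(m)}{\alpha+1},\qquad \Sigma(m)\sim2\beta m .
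\end{equation}
In this case~\eqref{eq:A} holds and every sequence is flat.

\begin{lemma}[Change of coordinate]\label{lem:h}
Assume $\mathrm H(\alpha,\gamma)$ with $\alpha>-1/2$ and any $\gamma\in\R$. For $\Phi\in\{F,G\}$ there is $h_\Phi:\N_0\to\R_+$, with $h_\Phi(m)\sim2m$, such that $\Delta_\Phi(m):=h_\Phi(\Phi(m))-h_\Phi(m)$ satisfies $\|\Delta_\Phi(m)\|_p\le C_p\sqrt{m+1}$ for all $p$, and
\begin{align*}
\|\Delta_F(m)-2\Xi(m)\|_2&=o(\sqrt m),&\e\,\Delta_F(m)&\to\beta\delta,\\
\|\Delta_G(m)+2\Xi(m)\|_2&=o(\sqrt m),&\e\,\Delta_G(m)&\to\beta(2-\delta).
\end{align*}
\end{lemma}

\subsection{Convergence to the SDE}\label{sec:conv}

Until the end of Section~\ref{sec:FLT}, $w$ satisfies $\mathrm H(\alpha,\gamma)$ for an admissible pair. Every admissible pair arises in this way. To see this, use~\eqref{eq:example} for $m\ge m_0$, with $m_0\ge1$ so large that these values are positive. Then $\Gamma(m)-\gamma v(m)$ is constant for $m\ge m_0$, and the first $2m_0$ values of $u$ can be chosen to make this constant zero.

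\begin{lemma}\label{lem:rec}
For every $m$, we have $\p_m(\theta<\infty)=1$ and $\sup_k\p_k(Z^*_n<m)\to0$ as $n\to\infty$. The walk almost surely visits every site infinitely often.
\end{lemma}

\begin{proof}
Let $f:=\log(1+h_F)$. Apply $\log(1+t)\le t-t^2/2+t^3/3$ to $t=\Delta_F(m)/(1+h_F(m))$. Since $\e\,\Delta_F(m)^2\sim8\beta m$, we get
$$
\e f(F(m))-f(m)\le\frac{\beta(\delta-2)+o(1)}{2m},
$$
which is negative for large $m$. So $f(Z)$ is a nonnegative supermartingale outside a finite set, and $\liminf Z_n<\infty$ almost surely. Every state leads to $0$ in one step with positive probability. Hence $\theta<\infty$. The second claim follows from~\eqref{eq:dual} and monotonicity in $k$.

If the origin is visited finitely often, then $\ell_\infty(0)$ and $\ell_\infty(-1)$ are finite. By~\eqref{eq:rule} and the absorption of $Z$ from every state, $\sum_x\ell_\infty(x)$ is then almost surely finite, which is impossible. So the origin is visited infinitely often. As no clock explodes, the same holds for all sites.
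\end{proof}

Write the Doob decomposition $h_F(Z_n)=h_F(m)+M_n+A_n$ under $\p_m$. By Lemma~\ref{lem:h}, the increments of $A$ are bounded. For $p\ge2$ and $n\ge1$, the inequalities of Burkholder and Minkowski give
$$
\|M_n\|_p^2\le C_p\sum_{k<n}\|1+Z_k\|_{p/2}\le C_p\,n\,(m+n+\|M_n\|_p).
$$
Therefore
\begin{equation}\label{eq:mom}
\|M_n\|_p\le C_p\sqrt{n(m+n)}.
\end{equation}
The same holds for $h_G(Z^*)$.

We next check pathwise uniqueness for~\eqref{eq:SDE}. For $0\le z\le z'$ with $z'>0$,
$$
\int\sigma(z,s)^2\,\dd s=4\beta z,\qquad \int(\sigma(z,s)-\sigma(z',s))^2\,\dd s=4\beta\Big(z+z'-\frac{2z^{\alpha+1}}{(z')^{\alpha}}\Big)\le C(z'-z).
$$
Until one of them is absorbed, the difference $D$ of two solutions is a continuous local martingale with $\dd\langle D\rangle\le C|D|\,\dd x$. Its local time at $0$ vanishes~\cite[Lemma~IX.3.3]{RY}. So $|D|$ is a nonnegative local martingale started at $0$, and $D\equiv0$. The proof below produces a weak solution. By the Yamada--Watanabe theorem~\cite{Kurtz}, every solution is then the same measurable function of $\cW$.

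\begin{proof}[Proof of Theorem~\ref{thm:RK}]
For rational $b>0$, put
$$
\chi_x(b):=\sum_{0\le j<Nb/2}(\xi^-_{x,j}-\xi^+_{x,j}).
$$
Let $W^N(b,\cdot)$ vanish at $0$ and have increment $\chi_x(b)/N$ over $[(x-1)/N,x/N]$. By the invariance principle for triangular arrays, $W^N\Rightarrow W$ jointly in $b$, where $W(b,y)-W(b,x)=\cW([0,b]\times(x,y])$.

It is enough to show that $W^N$, one forward branch and its absorption point converge jointly to the corresponding objects built from $\cW$. Indeed, reflecting $\Z$ exchanges $\xi^+$ and $\xi^-$ and turns $\cW$ into $-\cW^*$, which gives the same statement for backward branches. All the limiting branches are functions of $\cW$, so finitely many of them converge jointly. Tightness of the absorption points then gives uniform convergence on $\R$ and convergence of the areas.

\smallskip
\emph{Step 1: tightness.} Let $k/N\to r$ and $m/N\to a$. At one of the two times $T_{k,m}-1$ and $T_{k,m}$ the walk is at $k$; call this time $n$. The value $\ell_n(k)\in\{m,m+1\}$ is fixed by parity, and $\ell_n(x)=\ell_{T_{k,m}}(x)$ for $x\ne k$. By~\eqref{eq:rule}, the sequence $\lambda_x:=\lfloor\ell_n(x)/2\rfloor$, $x\ge k$, satisfies $\lambda_x=G_x(\lambda_{x-1})$ for $k<x<0$ and $\lambda_x=F_x(\lambda_{x-1})$ for $x>k$, $x\ge0$.

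Let $Y^N_{x/N}$ be $h_G(\lambda_x)/N$ for $x<0$ and $h_F(\lambda_x)/N$ for $x\ge0$. The step at the origin changes $Y^N$ by $o(1)$ in every $L^p$, by Lemma~\ref{lem:urn}(i) and~\eqref{eq:mom}. Taking the Doob decomposition of the other steps, in the filtration of the clocks read from left to right, we get
$$
Y^N=a+M^N+A^N+o(1).
$$
The processes $A^N$ are uniformly Lipschitz. By~\eqref{eq:mom} and the Markov property, $\|M^N_y-M^N_x\|_p\le C_p|y-x|^{1/2}$ on compact intervals. So $(Y^N,M^N,A^N,W^N)$ is tight. Let $(Y,M,A,W)$ be a subsequential limit. Since $h_F(i)\sim h_G(i)\sim2i$, the forward branch of the rescaled profile also converges to $Y$.

\smallskip
\emph{Step 2: the martingale part.} Let $\Delta_x(i)$ be the increment of $NY^N$ at site $x\ne0$ from state $i$. Up to $o(\sqrt i)$ in $L^2$, it equals $2\Xi(i)$ for $x>0$, where $(\xi',\xi)=(\xi^-,\xi^+)$, and $-2\Xi(i)$ for $x<0$, where $(\xi',\xi)=(\xi^+,\xi^-)$. In both cases, this approximation has covariance
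$$
\frac2{v(i)}\sum_{j<i\wedge(Nb/2)}\big(u(2j)+u(2j+1)\big)
$$
with $\chi_x(b)$. By~\eqref{eq:kar}, whenever $2i/N\to z>0$,
$$
\frac{\Var\Delta_x(i)}N\to\int\sigma(z,s)^2\,\dd s,\qquad \frac{\Cov(\Delta_x(i),\chi_x(b))}N\to\int_0^b\sigma(z,s)\,\dd s.
$$
This also holds for $z=0$, because $\|\Delta_x(i)\|_2\le C\sqrt{i+1}$. By uniform integrability, $M$ and the processes $W(b,\cdot)-W(b,r)$ are continuous martingales in the joint filtration of the limit, with
\begin{gather*}
\dd\langle M\rangle_x=\Big(\int\sigma(Y_x,s)^2\,\dd s\Big)\dd x,\qquad \dd\langle M,W(b,\cdot)\rangle_x=\Big(\int_0^b\sigma(Y_x,s)\,\dd s\Big)\dd x,\\
\dd\langle W(b,\cdot),W(b',\cdot)\rangle_x=(b\wedge b')\,\dd x .
\end{gather*}
By L\'evy's characterization, $\cW$ is a white noise in this filtration. Approximation by simple integrands gives $\langle M,\iint g\,\dd\cW\rangle=\iint g(s,y)\sigma(Y_y,s)\,\dd s\,\dd y$ for every square-integrable predictable $g$. Hence $M-\iint\sigma(Y_y,s)\,\cW(\dd s,\dd y)$ has zero bracket, and it vanishes.

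\smallskip
\emph{Step 3: the drift.} By Lemma~\ref{lem:rec}, $Z^*$ spends an expected time $o(N)$ in any finite set during $O(N)$ steps. Lemma~\ref{lem:h} thus gives $\dd A_x=\beta(2-\delta)\,\dd x$ for $x<0$. It also gives $\dd A_x=\beta\delta\,\dd x$ on $\{x>0:Y_x>0\}$. So $Y$ solves~\eqref{eq:SDE} up to its first zero $\omega$ in $[r\vee0,\infty)$.

\smallskip
\emph{Step 4: absorption.} Take $(a,r)=(0,-1)$ in Steps 1--3. Under $\p_0$, the variable $2Z^*_n/n$ converges in law to the value at time $1$ of $\beta\,\mathrm{BESQ}^{2-\delta}$ started at $0$. This value is almost surely positive. By~\eqref{eq:dual},
\begin{equation}\label{eq:theta}
\lim_{K\to\infty}\sup_{m\ge1}\p_m(\theta>Km)=0.
\end{equation}
Return to general $(a,r)$, and let $\omega^N$ be the rescaled absorption point. It is tight by~\eqref{eq:theta}, so we may assume that it converges jointly with the other processes, to $\omega'$ say. Then $Y=0$ on $[\omega',\infty)$, and so $\omega\le\omega'$.

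Let $\omega^N_\varepsilon$ be the first point of $N^{-1}\Z\cap[(k\vee0)/N,\infty)$ at which $Y^N\le\varepsilon$. For $\eta>0$, the strong Markov property and~\eqref{eq:theta} give
$$
\p(\omega'>\omega+\eta)\le\liminf_{N\to\infty}\p(\omega^N>\omega^N_\varepsilon+\eta)\xrightarrow[\varepsilon\to0]{}0 .
$$
Thus $\omega'=\omega$, and $Y$ is absorbed at $\omega$. Strong uniqueness identifies $Y$ with the forward branch of $\cS_{r,\cdot}(a)$.
\end{proof}

\section{Construction of the motion and convergence of the walk}\label{sec:FLT}

We prove tightness first for the local times and then for the walk. The limit is then identified through Theorem~\ref{thm:RK}.

\begin{lemma}\label{lem:tightL}
The sequence $L^N$ is tight in $C(\R_+\times\R)$. For each $t_0$, the variables $\sup_{t\le t_0}|X^N_t|$ and $\sup_xL^N_{t_0}(x)$ are tight.
\end{lemma}

\begin{proof}
By scaling, $T(a,0)$ has the law of $a^2T(1,0)$, and $T(1,0)>0$. So for large $a$ and $N$, with probability close to one, $T^N(a,0)>t_0$ and hence $L^N_{t_0}\le S^N_{0,\cdot}(a)$. The heights and supports of these profiles are tight, which proves the second assertion. We may therefore work on the event that $L^N_{t_0}\le K$ and that $L^N_{t_0}$ vanishes outside $[-K,K]$.

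Fix $\eta>0$. For $\varrho\in(0,1)$, consider the grid of points $(a,r)$ with $a\in\eta\Z\cap[0,K+2\eta]$ and $r\in\varrho\Z\cap[-K-1,K+1]$. By~\eqref{eq:SDE} and Burkholder's inequality for the fourth moment,
$$
\p\Big(\sup_{r\le x\le r+\varrho}|\cS_{r,x}(a)-a|\ge\eta\Big)\le C_{K,\eta}\,\varrho^2 .
$$
By Theorem~\ref{thm:RK} and a union bound, outside an event of limiting probability $O(\varrho)$, we have $|S^N_{r,x}(a)-a|<\eta$ for all grid points and all $x\in[r,r+\varrho]$.

Let $t\le t_0$, let $r$ be in the grid, and let $a$ be the least grid height with $a\ge L^N_t(r)+\eta$. Then $L^N_t(r)<S^N_{r,r}(a)$. As $L^N$ is monotone in time, $L^N_t\le S^N_{r,\cdot}(a)$ everywhere. So $L^N_t\le L^N_t(r)+3\eta$ on $[r,r+\varrho]$. The lower bound $L^N_t(r)-3\eta$ follows in the same way, or is trivial if it is negative. This gives equicontinuity in space, uniformly in $t\le t_0$.

Finally, for $s<t$, the function $L^N_t-L^N_s$ is nonnegative and has integral $t-s$. Equicontinuity in space thus implies equicontinuity in time.
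\end{proof}

\begin{lemma}\label{lem:tightX}
The sequence $X^N$ is tight in $C(\R_+)$.
\end{lemma}

\begin{proof}
Fix $0<\eta<K$. Let $c_k$ be the number of earlier crossings of the edge $\{X_k,X_{k+1}\}$. Let $J_k$ be the indicator that both edges at $X_k$ have local time in $[\eta N,KN]$ at time $k$. Since $uw\equiv1$,
$$
M_n:=\sum_{k<n}J_k\,(X_{k+1}-X_k)\,\frac{u(c_k)}{u(N)}
$$
is a martingale. By regular variation its increments are bounded uniformly in $N$. Hence $(M_{N^2t}/N)_{t\ge0}$ is tight in $C(\R_+)$.

Suppose that during $[n,n']$ the walk goes from $x$ to $y>x$ without leaving $[x,y]$, and that $J\equiv1$ throughout. Each edge of $[x,y]$ is crossed an odd number of times, alternately to the right and to the left. If its local time rises from $i$ to $i'$, its contribution to $u(N)(M_{n'}-M_n)$ is
$$
\sum_{j=i}^{i'-1}(-1)^{j-i}u(j)=
\begin{cases}
\Gamma(m)+\Gamma^*(m'),& i=2m,\ i'=2m'+1,\\
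\Gamma^*(m)+\Gamma(m'),& i=2m+1,\ i'=2m'.
\end{cases}
$$
In the first case this equals $u(N)\big(\gamma(i/N)^\alpha+(1-\gamma)(i'/N)^\alpha+o(1)\big)$, uniformly in $i,i'$. In the second case $\gamma$ and $1-\gamma$ are exchanged. For large $N$, both are at least $u(N)(c-C(i'-i)/N)$, where $c$ and $C$ depend on $\eta$ and $K$. Summing over the edges gives
\begin{equation}\label{eq:cross}
|M_{n'}-M_n|\ge c\,|y-x|-C\,\frac{n'-n}N.
\end{equation}
The same bound holds for a crossing from right to left.

Now fix $t_0,\varepsilon>0$. Each of the following choices discards an event of arbitrarily small limiting probability. Choose $K$ bounding $|X^N|$ and $L^N$ up to time $t_0$. For each of the finitely many intervals $I=[i\varepsilon,(i+1)\varepsilon]\subset[-K,K]$, let $r_I$ be its midpoint, and fix an interior point $q_I$ of $I$ strictly between $0$ and $r_I$. Since $2-\delta>0$, we have $\cS_{r_I,q_I}(0)>0$ almost surely. By Theorem~\ref{thm:RK}, we can choose $\eta,\varrho>0$ such that, for every $I$,
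$$
S^N_{r_I,\cdot}(0)>2\eta\quad\text{on }[q_I-2\varrho,q_I+2\varrho]\subset I.
$$
Finally, choose $\tau>0$ with $C\tau<c\varrho/2$, so small that $L^N$ varies by less than $\eta$, and $M_{N^2\cdot}/N$ by less than $c\varrho/2$, over subintervals of $[0,t_0]$ of length $\tau$.

Suppose that $|X^N_t-X^N_s|\ge3\varepsilon$ for some $s<t\le t_0$ with $t-s\le\tau$. Then $X^N$ crosses some $I$ during $[s,t]$. So $t\ge T^N(0,r_I)$, and on $[q_I-2\varrho,q_I+2\varrho]$ we have $L^N_t>2\eta$, hence $L^N_s>\eta$. Therefore~\eqref{eq:cross} applies to a crossing of length at least $\varrho N$ inside $N[q_I-\varrho,q_I+\varrho]$. It shows that $M/N$ varies by more than $c\varrho/2$, a contradiction. This is the required bound on the modulus of continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FLT}]
By the two lemmas and Theorem~\ref{thm:RK}, every subsequence has a further subsequence along which $X^N$, $L^N$ and $(S^N_{r,\cdot}(a),T^N(a,r))_{(a,r)\in\cD}$ converge jointly. Denote the limits by $\cX$, $L$ and $(\cS_{r,\cdot}(a),T(a,r))_{(a,r)\in\cD}$. Passing to the limit in the discrete identities gives
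\begin{equation}\label{eq:ident}
\cX_{T(a,r)}=r,\qquad L_{T(a,r)}=\cS_{r,\cdot}(a),\qquad\int_0^tf(\cX_s)\,\dd s=\int f(x)L_t(x)\,\dd x,
\end{equation}
for $(a,r)\in\cD$, $t\ge0$ and continuous $f$.

For $s<t$, the function $L_t-L_s$ is continuous with integral $t-s$. So $L_s(r)<a<L_t(r)$ for some $(a,r)\in\cD$. Since $L_{T(a,r)}(r)=a$, this forces $s<T(a,r)<t$. Thus $T(\cD)$ is dense, and~\eqref{eq:ident} determines $(\cX,L)$ as a measurable function of the curves. The law of the limit is therefore the same for all subsequences, and convergence follows.

It remains to distinguish the laws. By monotonicity and scaling, $T(a,0)\downarrow T(1,0)$ almost surely as $a\downarrow1$ along the rationals. Hence $T(1,0)=\inf\{t:L_t(0)>1\}$, and $\cS_{0,\cdot}(1)$ is a function of $\cX$. Its law determines $\beta$ and $\delta$, and hence $(\alpha,\gamma)$.
\end{proof}

\section{Classification of monotone weights}\label{sec:converse}

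In this section $w$ is an arbitrary monotone weight. By Theorems~\ref{thm:RK} and~\ref{thm:FLT}, statement (i) of Theorem~\ref{thm:class} implies (ii) and (iii). We assume that (ii) or (iii) holds, and prove (i). Under (iii), we denote the limit by $\cX$. It is symmetric in law and has Brownian scaling.

\subsection{A priori estimates}

Let $\tau_n$ be the hitting time of $n$ by the walk. There is $K$ such that
\begin{equation}\label{eq:nondeg}
\liminf_{N\to\infty}\p(\tau_N\le KN^2)>0.
\end{equation}
Under (ii), this follows from $\tau_N\le N^2T^N(0,1)$. Under (iii), it holds because $\p(\sup_{t\le K}\cX_t>1)>0$ for some $K$. The next lemma is proved in Appendix~\ref{app:attr}.

\begin{lemma}\label{lem:attr}
If $u$ is non-increasing and~\eqref{eq:nondeg} holds, then either $\inf u>0$, or $\Gamma\equiv0$ and~\eqref{eq:A} holds.
\end{lemma}

If $u$ is non-increasing and $\inf u>0$, then $\Gamma$ decreases to a limit in $[-u(0),0]$. So $\mathrm H(0,\gamma)$ holds with $\gamma\le0$, which gives (i). Two cases remain:
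\begin{itemize}[itemsep=0pt]
\item[(R)] $u$ is non-decreasing;
\item[(D)] $u$ is non-increasing, $\Gamma\equiv0$, and~\eqref{eq:A} holds.
\end{itemize}
In case (R), we have $0\le\Gamma\le v$ and $\Sigma(m)\le2m+1$, so~\eqref{eq:A} holds as well. The functions $U_0,U_1$ are convex in case (R), where $U_1(m)\le U_0(m+1)\le U_1(m+1)$. They are concave and equal in case (D). Lemma~\ref{lem:mean} and Jensen's inequality give
\begin{equation}\label{eq:jensen}
\begin{aligned}
&\e F(m)\le m+1,&&\e G(m)\le m+1&&\text{in case (R)},\\
&\e F(m)\ge m,&&\e G(m)\ge m+1&&\text{in case (D)}.
\end{aligned}
\end{equation}
These bounds control each chain on one side only. Duality supplies the other side.

\begin{lemma}\label{lem:apriori}
For $p\ge2$ and $n\ge1$, under $\p_m$,
$$
\|Z_n-m\|_p+\|Z^*_n-m\|_p\le C_p\sqrt{n(m+n)}.
$$
\end{lemma}

\begin{proof}
In case (R), $Z_n\le m+n+M_n$, where $M$ is the martingale part of $Z$. The derivation of~\eqref{eq:mom} uses only an upper bound of this kind, together with Lemma~\ref{lem:urn}(i). So $\|(Z_n-m)^+\|_p\le C_p\sqrt{n(m+n)}$, and likewise for $Z^*$.

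In case (D), let $M'$ be the martingale whose $i$-th increment is $F_i(Z_{i-1}\wedge m)$ minus its conditional mean. By monotonicity and~\eqref{eq:jensen}, $Z_i\ge (Z_{i-1}\wedge m)+M'_i-M'_{i-1}$. Summing from the last time at which $Z\ge m$ gives $(m-Z_n)^+\le2\max_{i\le n}|M'_i|$. So $\|(m-Z_n)^+\|_p\le C_p\sqrt{n(m+1)}$, and likewise for $Z^*$.

By~\eqref{eq:dual}, a downward deviation of one chain has the probability of an upward deviation of the other, with the start and the target exchanged. Hence, in both cases, for both chains and for all $q\ge1$, a deviation from $m$ larger than $k$ has probability at most $C_q\big(n(m+n+k)/k^2\big)^q$. For $k\ge t\sqrt{n(m+n)}$ and $t\ge1$, this is at most $C_q(2/t)^q$.
\end{proof}

\subsection{The profile at a hitting time}

By~\eqref{eq:rule}, on $\{\tau_n<\infty\}$ we have
\begin{equation}\label{eq:hit}
\ell_{\tau_n}(n-1-k)=2Z^*_k+1,\qquad 0\le k<n,
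\end{equation}
where $Z^*_k=G_{n-k}\circ\dots\circ G_{n-1}(0)$. The right-hand side also bounds the local time at all times before $\tau_n$, whether or not $\tau_n$ is finite.

\begin{proposition}\label{prop:zeta}
Under $\p_0$, the processes $\zeta^N_x:=Z^*_{Nx}/N$ converge in law in $C(\R_+)$. The limit $\zeta$ satisfies $\zeta_1>0$ almost surely, and it is not a deterministic linear function.
\end{proposition}

\begin{proof}
Under (ii), apply~\eqref{eq:hit} to the profiles $S^N_{r,\cdot}(0)$ with $r\in\N$. The limit $2\zeta$ is $\beta\,\mathrm{BESQ}^{2-\delta}$ started at $0$, which has the stated properties. Now assume (iii).

Since $\cX$ is continuous, the exit time of the walk from $(-N,N)$ has mean at least $cN^2$. By the bound following~\eqref{eq:hit} and its mirror image, this mean is at most $2N(2\e_0Z^*_N+1)$. Thus $\e_0Z^*_N\ge cN$ for large $N$. Lemma~\ref{lem:apriori} and the Paley--Zygmund inequality give $\p_0(Z^*_N\ge cN)\ge c$. By~\eqref{eq:dual}, there is an integer $K$ with $\p_m(\theta\le Km)\ge c$ for all $m\ge1$.

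Put $n_0:=0$ and $n_{i+1}:=n_i+KZ_{n_i}$. Then $\p_m(\theta>n_i)\le(1-c)^i$, while $\e_mn_i\le C_im$ by Lemma~\ref{lem:apriori}. So~\eqref{eq:theta} holds. As in Lemma~\ref{lem:rec}, the walk is recurrent. The profile at $\tau_N$ consists of~\eqref{eq:hit}, one step at the origin, and a run of $Z$. By~\eqref{eq:theta} and Lemmas~\ref{lem:urn}(i) and~\ref{lem:apriori}, its area $\tau_N$ is tight on the scale $N^2$.

It follows that the hitting time $\mathsf H_r$ of $r>0$ by $\cX$ is almost surely finite. It is monotone in $r$ and has the law of $r^2\mathsf H_1$, so it is almost surely continuous at each fixed $r$. Consequently $(X^N,N^{-2}\tau_{\lfloor Nr\rfloor})\Rightarrow(\cX,\mathsf H_r)$.

The sequence $\zeta^N$ is tight by Lemma~\ref{lem:apriori} and Kolmogorov's criterion. Let $\zeta$ be a subsequential limit. By~\eqref{eq:hit}, the measure $2\zeta_{r-y}\,\dd y$ on $(0,r)$ has the law of the occupation measure of $(\cX_t)_{t\le\mathsf H_r}$, restricted to $(0,r)$. This determines the law of $\zeta$, so $\zeta^N\Rightarrow\zeta$. By~\eqref{eq:dual} and~\eqref{eq:theta}, $\zeta_1>0$ almost surely.

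Suppose that $\zeta_x=bx$ for a constant $b>0$. Then, for all rationals $1\le r<r'\le2$, the process $\cX$ spends time $b(r'-r)>0$ in $(0,1/2)$ between $\mathsf H_r$ and $\mathsf H_{r'}$. It therefore crosses $[1/2,1]$ infinitely often before $\mathsf H_2$, which contradicts continuity.
\end{proof}

Deterministic linear profiles do arise for other weights~\cite{TV}, and the corresponding walks are not tight~\cite{MM}.

As a scaling limit, $\zeta$ has the same law as $\zeta^\lambda:=\lambda^{-1}\zeta_{\lambda\cdot}$ for each $\lambda>0$. Hence, for a Borel set $E\subset\R_+$,
\begin{equation}\label{eq:null}
\int_0^\infty\ind_E(\zeta_x)\,\dd x=0\ \text{ a.s.}\quad\Longleftrightarrow\quad E\text{ is Lebesgue-null},
\end{equation}
because the integral has mean $\e\int_0^\infty\ind_E(x\zeta_1)\,\dd x$. We will use the following consequence three times.

\begin{lemma}\label{lem:rigid}
Let $\mathcal A$ be a path functional such that, for some $q$ and every $\lambda>0$, almost surely $\mathcal A_x(\zeta^\lambda)=\lambda^{-q-1}\mathcal A_{\lambda x}(\zeta)$ for all $x$. Suppose that almost surely $\mathcal A_x(\zeta)=\int_0^xf(\zeta_y)\,\dd y$ for all $x$, where $f$ is Borel and locally bounded. Then $f(z)=\kappa z^q$ for almost every $z$, where $\kappa$ depends only on $\mathcal A$ and the law of $\zeta$.
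\end{lemma}

\begin{proof}
By~\eqref{eq:null}, the representation determines $f$ almost everywhere. By scaling, it also holds with $\lambda^{-q}f(\lambda\,\cdot)$ in place of $f$. Thus, for each $\lambda$, $f(\lambda z)=\lambda^qf(z)$ for almost every $z$. Fubini's theorem gives the claim.
\end{proof}

\subsection{Recovering the weight}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
We continue in cases (R) and (D).

\smallskip
\emph{Step 1: $\Sigma(m)/m$ converges.} The sequence $\Sigma(m)-2m$ is non-increasing in case (R) and non-decreasing in case (D). Also $\Sigma(m)\le C(m+1)$. By Helly's theorem, every subsequence has a further one along which $\Sigma(\lfloor Nz\rfloor)/N\to f(z)$ for all $z\ge0$, where $f(z)-2z$ is monotone. If $z>0$ is a continuity point of $f$, then $\Sigma(m)/N\to f(z)$ whenever $m/N\to z$. Lemma~\ref{lem:urn}(iii) then gives $\Var G(m)/N\to f(z)$.

Write the Doob decomposition $\zeta^N=M^N+A^N$. By Lemmas~\ref{lem:urn}(i) and~\ref{lem:apriori}, $\|M^N_y-M^N_x\|_p\le C_p|y-x|^{1/2}$ on compact intervals. By~\eqref{eq:jensen}, $A^N_x-x$ is monotone in $x$. Along a further subsequence we obtain $\zeta=M+A$, where $M$ is a continuous martingale and $A_x-x$ is continuous and monotone. By~\eqref{eq:null}, $\zeta_y$ is a positive continuity point of $f$ for almost every $y$. Bounded convergence and uniform integrability give
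$$
\langle M\rangle_x=\int_0^xf(\zeta_y)\,\dd y.
$$
This is the quadratic variation of $\zeta$. Lemma~\ref{lem:rigid}, with $q=1$, shows that $f(z)=\kappa z$ almost everywhere, and hence for all $z>0$ by monotonicity. The constant $\kappa$ does not depend on the subsequence. Thus $\Sigma(m)/m\to\kappa$.

\smallskip
\emph{Step 2: $\kappa>0$.} Suppose that $\kappa=0$. In case (D) we have $\Sigma(m)\ge2m$, so we are in case (R). Since $M=0$, the function $\zeta_x-x$ is non-increasing.

By Lemma~\ref{lem:urn}(iii), $\Var F(m)=o(m)$. So for $m,n=O(N)$, the martingale part of $Z_n$ under $\p_m$ has variance $o(N^2)$. For $k\ge\varepsilon N$ and $m\ge n+k$, \eqref{eq:dual} and~\eqref{eq:jensen} then give
$$
\p_m(Z^*_n<m-n-k)=\p_{m-n-k}(Z_n>m)\to0 .
$$
Hence $\zeta_x+x$ is non-decreasing, and $\zeta$ is $1$-Lipschitz.

For $j\in\N$, the functions $z\mapsto N^{-1}\e_{\lfloor Nz\rfloor}Z^*_{\lfloor N/j\rfloor}$ are non-decreasing and locally bounded uniformly in $N$. Along a subsequence they converge, for all $j$, to non-decreasing functions $\psi_j$. By~\eqref{eq:null}, for almost every $y$, $\zeta_y$ is almost surely a continuity point of every $\psi_j$. For such $y$, the Markov property of $Z^*$ passes to the limit:
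$$
\e[\zeta_{y+1/j}\mid\zeta_x,\ x\le y]=\psi_j(\zeta_y).
$$
For almost every $y$, the derivative $\zeta'_y$ exists almost surely. Being a left derivative, it is measurable with respect to $(\zeta_x)_{x\le y}$. Conditional bounded convergence gives $\zeta'_y=\lim_jj(\psi_j(\zeta_y)-\zeta_y)$ almost surely. Thus $\zeta_x=\int_0^xb(\zeta_y)\,\dd y$ for a bounded Borel function $b$. By Lemma~\ref{lem:rigid}, with $q=0$, and by~\eqref{eq:null}, $\zeta$ is a deterministic linear function. This contradicts Proposition~\ref{prop:zeta}.

\smallskip
\emph{Step 3: regular variation.} By Lemma~\ref{lem:urn}(iii), the full sequence of integers is flat. Therefore $nu(n)^2/\sum_{j\le n}u(j)^2\to2/\kappa$. By Karamata's theorem, $u$ is regularly varying with index $\alpha=1/\kappa-1/2>-1/2$. In case (D), $\mathrm H(\alpha,0)$ holds with $\delta=-2\alpha<2$, and (i) is proved.

\smallskip
\emph{Step 4: the parameter $\gamma$ in case \textup{(R)}.} Here $\alpha\ge0$, and $\Gamma^*$ is non-decreasing with $0\le\Gamma^*\le v$. Every subsequence has a further one along which $\Gamma^*(\lfloor Nz\rfloor)/v(N)$ converges to a non-decreasing function $g(z)$. By Lemma~\ref{lem:mean}, $U_1(Z^*_n)-\sum_{k<n}\Gamma^*(Z^*_k)$ is a martingale. Divide it by $Nv(N)$ and pass to the limit, using~\eqref{eq:null}. Potter's bounds and Lemma~\ref{lem:apriori} give uniform integrability. We find that
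$$
\frac{\zeta_x^{\alpha+1}}{\alpha+1}-\int_0^xg(\zeta_y)\,\dd y
$$
is a martingale in the filtration of $\zeta$. Apply Lemma~\ref{lem:rigid}, with $q=\alpha$, to the finite variation part of $\zeta^{\alpha+1}/(\alpha+1)$. By monotonicity, $g(z)=(1-\gamma)z^\alpha$ for all $z>0$, for a constant $\gamma$ that does not depend on the subsequence. Taking $z=1$ shows that $\mathrm H(\alpha,\gamma)$ holds.

Since $Z^*_n\to\infty$ in probability, Lemma~\ref{lem:h} now gives
$$
\beta(2-\delta)=\lim_{n\to\infty}n^{-1}\e_0h_G(Z^*_n)=2\e\zeta_1>0.
$$
So the pair is admissible, and (i) is proved.

\smallskip
The pairs in (i) and (ii) agree, because the law of a curve determines the pair. Theorem~\ref{thm:FLT} identifies the limit in (iii). In each of the three cases treated above, the pair belongs to~\eqref{eq:pairs}. Conversely, examples (b), (c) and (d) of the introduction realize every pair in~\eqref{eq:pairs} with a monotone weight.
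\end{proof}

\appendix

\section{Urn estimates}\label{app:urn}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
By the lack of memory of the exponential law,
$$
\e[\rho_{k+1}\wedge t-\rho_k\wedge t]=u(2k)\,\p(\rho_{k+1}\le t).
$$
Summing over $k$ gives $\e\,U_0(\max\{k:\rho_k\le t\})=t$. Evaluating this at the independent time $\rho'_m$ yields $\e\,U_0(F(m))=U_1(m)$. In the same way, $\e\,U_1(G(m))=U_0(m+1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:urn}]
(i) Let $\pi_k$ and $\pi'_k$ be the ring times of the two clocks at any site, in either order. The mean of $\pi'_i-\pi_i$ is at most $|\Gamma(i)|\le C\sqrt{V(i)}$ in absolute value. Burkholder's inequality thus gives $\|\pi'_i-\pi_i\|_{2q}\le C_q\sqrt{V(i)}$. A sum of $k\ge1$ standard exponentials exceeds $k/2$ except with probability $e^{-ck}$. Hence
\begin{equation}\label{eq:tail}
\p(\pi_{i+k}\le\pi'_i)\le e^{-ck}+C_q\bigg(\frac{V(i)}{k^2\min_{2i\le j<2i+2k}u(j)^2}\bigg)^{q}.
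\end{equation}
By~\eqref{eq:A} and the monotonicity of $V$, the minimum is at least $cV(i)/(i+k)$. So the probability is at most $C_q((i+k)/k^2)^q$.

Each of the events $\{\Phi(m)>m+k\}$ and $\{\Phi(m)<m-k\}$ is empty or is contained in an event of the form~\eqref{eq:tail}, with $m-k\le i\le m+1$. Therefore $\p(|\Phi(m)-m|>k)\le C_q((m+k)/k^2)^q$ for all $q$, and (i) follows.

(ii) By flatness and Kolmogorov's inequality, for every $K$,
$$
m^{-1/2}\max_{|k-m|\le K\sqrt m}\Big|\frac{\rho_k-\rho_m}{v(m)}-(k-m)\Big|\to0\quad\text{in probability}.
$$
Now $\rho_{F(m)}\le\rho'_m<\rho_{F(m)+1}$, and $(F(m)-m)/\sqrt m$ is tight by (i). Moreover, $(\rho'_m-\rho_m)/v(m)=\Xi(m)+O(1)$. So $(F(m)-m-\Xi(m))/\sqrt m\to0$ in probability. These variables are bounded in $L^4$, so they tend to $0$ in $L^2$. For $G$, exchange the two clocks.

(iii) Let $\kappa>0$. For $|i-m|<m^{2/3}-1$, monotonicity gives
$$
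V(i+1)-V(i)\le v(i)^2+2v(i+1)^2\le CV(i+1)/m.
$$
So $V(i)\sim V(m)$ uniformly in this range, and hence $v(i)^2=V(i)/\Sigma(i)\sim v(m)^2$. By monotonicity the sequence is flat, and (ii) gives the variances.

If $\kappa=0$, then $u$ is non-decreasing, since otherwise $\Sigma(m)\ge2m$. The right-hand side of~\eqref{eq:tail} with $q=1$ is then at most $e^{-ck}+C\Sigma(i)/k^2$. Taking $k=\lceil\varepsilon\sqrt m\rceil$ shows that $(\Phi(m)-m)/\sqrt m\to0$ in probability, and in $L^2$ by (i).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:h}]
The inverse of $U_0$ is regularly varying with index $q=1/(\alpha+1)$. By the smooth variation theorem~\cite[Theorem~1.8.2]{BGT}, there is a smooth function $\phi\sim2U_0^{-1}$ such that
$$
y\phi'(y)/\phi(y)\to q,\qquad y^2\phi''(y)/\phi(y)\to q(q-1).
$$
After changing it on a bounded set, we may assume that $\phi$ is nonnegative on $\R_+$. By~\eqref{eq:kar}, whenever $y/U_0(m)\to1$,
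\begin{equation}\label{eq:phi}
\phi(y)\sim2m,\qquad\phi'(y)\sim\frac2{v(m)},\qquad\phi''(y)=\frac{-2\alpha+o(1)}{m\,v(m)^2}.
\end{equation}
Set $h_F:=\phi\circ U_0$ and $h_G:=\phi\circ U_1$. By~\eqref{eq:phi}, $h_\Phi(m+1)-h_\Phi(m)\to2$. The moment bounds and the $L^2$ approximations thus follow from Lemma~\ref{lem:urn}(i) and~(ii).

For the mean, let $D:=U_0(F(m))-U_0(m)$. On the event $E:=\{|F(m)-m|\le m^{2/3}\}$, we have $D=(1+o(1))v(m)(F(m)-m)$ uniformly. Taylor's formula and~\eqref{eq:phi} give, uniformly on $E$,
$$
\Delta_F(m)=\phi'(U_0(m))\,D-(\alpha+o(1))\frac{(F(m)-m)^2}m .
$$
By Lemma~\ref{lem:urn}(i), $\p(E^c)$ decays faster than any power of $m$. All the terms above are bounded by a polynomial in $m+F(m)$, so $E^c$ contributes $o(1)$ to their expectations. By Lemma~\ref{lem:mean}, $\e D=\Gamma(m)$ exactly. By Lemma~\ref{lem:urn}(ii) and~\eqref{eq:kar}, $\e(F(m)-m)^2\sim2\beta m$. Hence
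$$
\e\,\Delta_F(m)\to2\gamma-2\alpha\beta=\beta\delta.
$$
For $G$, replace $U_0$ by $U_1$ and $\Gamma$ by $\Gamma^*$. The limit is then $2(1-\gamma)-2\alpha\beta=\beta(2-\delta)$.
\end{proof}

\section{Self-attracting weights}\label{app:attr}

\begin{proof}[Proof of Lemma~\ref{lem:attr}]
If $\sum u(n)<\infty$, the walk almost surely has finite range~\cite[Theorem~3.2]{Davis}, which contradicts~\eqref{eq:nondeg}. So $U_0(\infty)=U_1(\infty)=\infty$. The function $\Gamma$ is nonpositive and non-increasing. By Lemma~\ref{lem:mean}, $Y_n:=U_0(Z_n)$ is a supermartingale.

On $\{\tau_{2n}\le4Kn^2\}$, \eqref{eq:hit} shows that $Z^*_k\le4Kn$ for at least half of the $k\in[n,2n)$. Since $Z^*_k$ is stochastically increasing in $k$, \eqref{eq:nondeg} gives $\liminf_n\p_0(Z^*_n\le4Kn)>0$. By~\eqref{eq:dual}, there is $\eta\in(0,1)$ such that
\begin{equation}\label{eq:surv}
\p_m(\theta>\eta m)\ge\eta,\qquad m\ge1.
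\end{equation}

Suppose first that $\Gamma\not\equiv0$. Then $\Gamma\le-c$ on some $[m_0,\infty)$. By Lemma~\ref{lem:mean}, the expected time that $Z$ spends in $[m_0,\infty)$ is at most $U_0(m)/c$. The expected time in $[1,m_0)$ is bounded, because each of these states leads to $0$ in one step with positive probability. Thus $\eta^2m\le\e_m\theta\le U_0(m)/c+C$, which forces $\inf u>0$.

Suppose now that $\Gamma\equiv0$, and let $Q(m):=\sum_{j<m}v(j)^2$. To prove~\eqref{eq:A}, it suffices to show that $Q(m)\le Cm\,v(m)^2$. We claim that, for a universal constant $c_0\in(0,1)$,
\begin{equation}\label{eq:down}
\p\Big(U_0(F(i))\le U_0(i)-c_0\sqrt{Q(i)}\Big)\ge c_0,\qquad i\ge1.
\end{equation}
The variable $\rho_i-\rho'_i$ is symmetric, with variance $2Q(i)$ and fourth moment at most $CQ(i)^2$. By the Paley--Zygmund inequality, we can choose $c_0$ so that it exceeds $\sqrt{Q(i)}$ with probability at least $2c_0$. Let $k$ be the largest integer with $U_0(k)\le U_0(i)-c_0\sqrt{Q(i)}$. Since $\sqrt{Q(i)}\le U_0(i)$, we have $0\le k<i$. The nonnegative variable $\rho_i-\rho_{k+1}$ has mean less than $c_0\sqrt{Q(i)}$, so it exceeds $\sqrt{Q(i)}$ with probability at most $c_0$. Hence $\rho_{k+1}>\rho'_i$, that is $F(i)\le k$, with probability at least $c_0$. This proves~\eqref{eq:down}.

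Fix $m\ge1$. Put $y_1:=2U_0(m)/\eta$, and let $\tau$ be the exit time of $Y$ from $(0,y_1)$. The maximal inequality gives $\p_m(\sup Y\ge y_1)\le\eta/2$. With~\eqref{eq:surv}, this yields $\e_m\tau\ge\eta^2m/2$.

For an upper bound, let $f(y):=y+y\log(y_1/y)$ on $[0,y_1]$, and $f(y):=y_1$ for $y>y_1$. This function is concave and non-decreasing. For $y\in(0,y_1)$ and $y'\ge0$,
$$
f(y')\le f(y)+f'(y)(y'-y)-\frac{((y-y')^+)^2}{2y}.
$$
By~\eqref{eq:down}, the drift of $f(Y)$ at a state $i$ with $0<U_0(i)<y_1$ is at most $-c_0^3Q(i)/(2U_0(i))$. For such $i$ we have $Q(i)/U_0(i)\ge Q(m)/y_1$. This is clear for $i\ge m$, and for $i<m$ it holds because $Q/U_0$ is non-increasing. Therefore $\e_m\tau\le2y_1^2/(c_0^3Q(m))$. Comparing the two bounds gives
$$
mQ(m)\le C_1U_0(m)^2,\qquad m\ge1.
$$

Choose an integer $J\ge4C_1$. By the Cauchy--Schwarz inequality and the last display, $U_0(m)^2\le mQ(Jm)\le U_0(Jm)^2/4$. Hence
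$$
U_0(m)\le U_0(Jm)-U_0(m)\le Jm\,v(m).
$$
It follows that $Q(m)\le C_1J^2m\,v(m)^2$, as required.
\end{proof}

\end{document}
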